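\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gssd}{gssd}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Divisibility in Milnor $K$-theory]{Divisibility in Milnor $K$-theory along pseudo-perfect extensions and exact period-index bounds}
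\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK$ be a henselian discretely valued field of mixed characteristic $(0,p)$ whose residue field has $p$-rank $n$. Srimathy proved that pseudo-perfect extensions kill $K_i(\cK)/p$ for odd $p$ and $i\geq2$. We find the optimal power of $p$ dividing the restriction map on $K_i$, allowing every prime and roots of unequal orders. For odd $p$ and $2\leq i\leq n+1$, we show that the generalized stable splitting dimension of $K_i/p^m$ equals $m+(n+2-i)\lceil m/(i-1)\rceil$ for every such field. For $p=2$, when $\mu_8\subset\cK$ and the residue field is a function field over an infinite perfect field, we determine the least degree of an extension killing $K_i(\cK)/2$ for $2\leq i\leq n$. It is $2^{2n}$ if $i=2$ and $2^{n+4-i}$ otherwise.
\end{abstract}
\maketitle

\section{Introduction}
A finite extension $E/F$ \emph{splits} a set $S$ of cohomology classes of $F$ if all members of $S$ vanish over $E$. The \emph{index} $\ind(S)$ is the greatest common divisor of the degrees of such extensions. The period-index problem asks how large the index can be when the orders of the classes are given. For a prime $p$ invertible in $F$, let $\gssd^i_{p^m}(F)$ be the least $s$ such that $\ind(S)\mid p^s$ for all finite extensions $E/F$ and all finite subsets $S$ of $K_i(E)/p^m\cong H^i(E,\mu_{p^m}^{\otimes i})$. For $m=1$ and the fields studied here, this is the \emph{generalized stable splitting dimension} of Harbater, Hartmann and Krashen \cite{HHK}. Their twist is different, but adjoining $\mu_p$ does not change the indices.

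Let $\cK$ be a complete discretely valued field of characteristic zero, with residue field $\kappa$ of characteristic $p$ and $[\kappa:\kappa^p]=p^n$. For $n\geq1$, Parimala and Suresh split all of $\Br(\cK)[p]$ by one extension of degree $p^{2n}$ \cite[Theorem 2.4]{PS}. Srimathy introduced \emph{pseudo-perfect extensions}, which are generated by $p$-th roots of a uniformizer and of lifts of a $p$-basis of $\kappa$. They have degree $p^{n+1}$, and they kill $K_i(\cK)/p$ for all $i\geq2$, except possibly when $p=i=2$ \cite[Theorem 4.1]{Sri}. For odd $p$ this gave the upper bound on the Brauer $p$-dimension conjectured by Bhaskhar and Haase \cite{BH}. Dutta then showed that $n+3-i$ of these roots suffice when $p$ is odd. Thus $\gssd^i_p(\cK)\leq n+3-i$, and equality holds for some fields \cite[Theorems 3.1 and 3.4]{Dut}. For $p=2$ and $i\leq n$, Dutta's vanishing theorem assumes $\Br(\kappa)[2]=0$.

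These results concern coefficients modulo $p$. Our main theorem (Theorem \ref{thm:main}) is an integral statement, valid at all primes.

\begin{thm*}
Let $\lambda_1,\dots,\lambda_{n+1}$ be a uniformizer of $\cK$ and lifts of a $p$-basis of $\kappa$, in any order. Let $0\leq\ell_1\leq\dots\leq\ell_{n+1}$, and let $\cL$ be obtained by adjoining a $p^{\ell_j}$-th root of each $\lambda_j$. For $2\leq i\leq n+2$,
\[
\Res_{\cL/\cK}K_i(\cK)\subseteq p^{\ell_1+\dots+\ell_{i-1}-\epsilon}K_i(\cL).
\]
Here $\epsilon=1$ if $p=2$, $i\leq n+1$ and $\ell_{i-1}=\ell_i\geq1$, and $\epsilon=0$ otherwise.
\end{thm*}

The exponent is optimal whenever $\epsilon=0$ or $n\geq2$ (Proposition \ref{prop:sharp}). For odd $p$, the extensions of \cite{Sri} therefore kill $K_i(\cK)/p^{i-1}$, and Dutta's theorem is the case $(0,\dots,0,1,\dots,1)$ with $i-2$ zeros. The best choice of the $\ell_j$ gives an upper bound for indices. We prove a matching lower bound for \emph{every} field $\cK$ (Theorem \ref{thm:exact}):
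\begin{equation}\label{eq:intro}
\gssd^i_{p^m}(\cK)=m+(n+2-i)\Bigl\lceil\frac{m}{i-1}\Bigr\rceil\qquad(p\text{ odd},\ 2\leq i\leq n+1).
\end{equation}
For $m=1$, this says that Dutta's inequality is always an equality in this range, even if $\kappa$ is separably closed. For larger $m$, iterating Dutta's theorem gives the bound $m(n+3-i)$, whereas the true value grows like $m(n+1)/(i-1)$.

For $p=2$, an example in \cite[\S7]{Sri} shows that one particular pseudo-perfect extension fails to kill $K_2/2$. We show that no better choice of extension avoids this failure. Suppose that $\mu_8\subset\cK$ and that $\kappa$ is a function field in $n\geq2$ variables over an infinite perfect field. Then the least degree of an extension killing $K_i(\cK)/2$ is $2^{2n}$ for $i=2$, and $2^{n+4-i}$ for $3\leq i\leq n$ (Theorem \ref{thm:two}). In particular, the extension of Parimala and Suresh is optimal at $p=2$.

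The proof of the Main Theorem builds on three earlier ideas. We use the generators of the unit filtration as in \cite[Proposition 2.2]{PS}, and sums of $p$-th powers as in \cite[\S6]{Sri}. Like \cite[\S5]{Dut}, we rewrite residual symbols after an extension of degree prime to $p$. The lower bound in \eqref{eq:intro} comes from a passage to characteristic $p$, in the spirit of the close local fields of Krasner and Deligne \cite{Del}. The lower bounds at $p=2$ use Pfister forms.

We introduce the extensions in \S\ref{sec:pp}, state the results in \S\ref{sec:results}, and collect tools in \S\ref{sec:prelim}. The Main Theorem is proved in \S\ref{sec:proof}. The prime $2$ is treated in \S\ref{sec:two}, and \eqref{eq:intro} is proved in \S\ref{sec:appl}.

\section{Notations}
From now on $\cK$ is a henselian discretely valued field of characteristic zero. Its residue field $\kappa$ has characteristic $p$ and finite $p$-rank $n$, and we put $r=n+1$. A finite extension $\cL$ of $\cK$ is a field of the same kind with the same $n$, and $\fl$ denotes its residue field.

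Let $F$ be a discretely valued field of residue characteristic $p$. We write $v$, $\cO_F$, $\fm_F$ and $\bar F$ for its normalized valuation, valuation ring, maximal ideal and residue field, and $\bar a$ for the residue of $a$. In characteristic zero, $e=v(p)$ and $e'=pe/(p-1)$. Let $\wt F$ be the fraction field of the graded ring $\bigoplus_{t\in\Z}\fm_F^t/\fm_F^{t+1}$, and let $\tilde a\in\wt F$ be the initial form of $a\in F^\times$. Thus $\wt F=\bar F(\tilde\pi)$ for a uniformizer $\pi$, and $[\wt\cL:\wt\cK]=[\cL:\cK]$. We call elements of $F^\times$ \emph{independent} if their initial forms are $p$-independent in $\wt F$.

The groups $K_i$ are Milnor $K$-groups. For a tuple $b=(b_1,\dots,b_q)$ we write $\{b\}=\{b_1,\dots,b_q\}$, $\dlog b=\bigwedge_j db_j/b_j$ and $b^H=\prod_j b_j^{H_j}$. The subtuple indexed by a set $I$ is $b_I$. In sums over $H$, the entries $H_j$ run from $0$ to $p-1$.

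\section{Pseudo-perfect extensions of mixed level}\label{sec:pp}
Following \cite{Sri}, a \emph{pseudo-basis} of $\cK$ is a tuple $\lambda=(\lambda_1,\dots,\lambda_r)$ consisting of a uniformizer and lifts of a $p$-basis of $\kappa$. We allow any order. Its initial forms are a $p$-basis of $\wt\cK$.

\begin{defn}
Let $\bl=(\ell_1,\dots,\ell_r)$ be integers with $0\leq\ell_1\leq\dots\leq\ell_r$. A \emph{pseudo-perfect extension of type $\bl$} is a field $\cL=\cK(\tau_1,\dots,\tau_r)$, where $\tau_j^{p^{\ell_j}}=\lambda_j$ for a pseudo-basis $\lambda$.
\end{defn}

Comparing value groups and residue fields shows that $[\cL:\cK]=p^{\ell_1+\dots+\ell_r}$ and that $\tau$ is a pseudo-basis of $\cL$.

For $A\subseteq\{1,\dots,r\}$, the \emph{step} defined by $A$ is the extension $\cK(\lambda_j^{1/p}:j\in A)$. We give it the pseudo-basis in which these roots replace the $\lambda_j$ with $j\in A$. Fix $i$ with $2\leq i\leq r+1$. The \emph{gain} of the step is
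\[
g=\max(0,i-1-b),\qquad\text{where } b=r-|A|.
\]
An extension of type $\bl$ is a tower of the steps defined by the sets $A_t=\{j:\ell_j\geq t\}$ for $1\leq t\leq\ell_r$, and these steps may be taken in any order. The gain of $A_t$ is $g_t=\#\{j\leq i-1:\ell_j\geq t\}$, so
\begin{equation}\label{eq:gain}
\sum_t g_t=\sigma,\qquad\text{where }\sigma:=\ell_1+\dots+\ell_{i-1}.
\end{equation}
Note that $p^\sigma$ is the largest power of $p$ dividing all the $(i-1)$-forms $\dlog\lambda_I$, when these are written in terms of the $\dlog\tau_I$. Together with Kurihara's exponential map from $(i-1)$-forms to $K_i$ \cite{Kur}, this suggests the Main Theorem. The proof does not use that map.

\section{Main Results}\label{sec:results}
\begin{thm}\label{thm:main}
Let $\cL/\cK$ be pseudo-perfect of type $\bl$, and let $2\leq i\leq n+2$. Put $\epsilon=1$ if $p=2$, $i\leq n+1$ and $\ell_{i-1}=\ell_i\geq1$, and put $\epsilon=0$ otherwise. Then
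\[
\Res_{\cL/\cK}K_i(\cK)\subseteq p^{\sigma-\epsilon}K_i(\cL).
\]
\end{thm}
\begin{proof}See \S\ref{sec:proof}.\end{proof}

\begin{prop}\label{prop:sharp}
Fix $p,n,i,\bl$ as above, with $\epsilon=0$ or $n\geq2$. Then there is an extension $\cL/\cK$ of type $\bl$ such that $\Res_{\cL/\cK}K_i(\cK)\not\subseteq p^{\sigma-\epsilon+1}K_i(\cL)$.
\end{prop}
\begin{proof}See \S\ref{sec:loss} for $\epsilon=1$ and \S\ref{sec:single} for $\epsilon=0$.\end{proof}

For $m\geq1$ and $2\leq i\leq n+2$, put
\[
D(m)=m+(n+2-i)\Bigl\lceil\frac{m}{i-1}\Bigr\rceil.
\]

\begin{cor}\label{cor:degree}
The whole group $K_i(\cK)/p^m$ is split by an extension of degree $p^{D(m)}$ if $p$ is odd, and by an extension of degree $2^{D(m+1)}$ if $p=2$.
\end{cor}
\begin{proof}
For odd $p$, choose $\ell_1\leq\dots\leq\ell_{i-1}$ with sum $m$ and differing by at most one. Take all later $\ell_j$ equal to $\ell_{i-1}=\lceil m/(i-1)\rceil$. For $p=2$, do the same with $m+1$.
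\end{proof}

\begin{thm}\label{thm:exact}
Let $2\leq i\leq n+1$ and $m\geq1$. If $p$ is odd, then $\gssd^i_{p^m}(\cK)=D(m)$. If $p=2$, then $D(m)\leq\gssd^i_{2^m}(\cK)\leq D(m+1)$.
\end{thm}
\begin{proof}See \S\ref{sec:exact}.\end{proof}

Over suitable fields a single class already gives the lower bound. For odd $p$ and $m=1$, this is \cite[Theorem 3.4]{Dut}.

\begin{prop}\label{prop:single}
Given $p,n,m$ and $2\leq i\leq n+2$, there are a field $\cK$ containing $\mu_{p^m}$ and a class in $K_i(\cK)/p^m$ whose index is divisible by $p^{D(m)}$.
\end{prop}
\begin{proof}See \S\ref{sec:single}.\end{proof}

\begin{thm}\label{thm:two}
Let $p=2$ and $\mu_8\subset\cK$. Suppose that $\kappa$ is finitely generated over an infinite perfect field $k$, and let $2\leq i\leq n$. The least degree of a finite extension splitting all of $K_i(\cK)/2$ is $2^{2n}$ if $i=2$, and $2^{n+4-i}$ if $i\geq3$.
\end{thm}
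\begin{proof}See \S\ref{sec:least}.\end{proof}

\begin{remark}
Theorem \ref{thm:two} concerns the whole group, and a finite subset might have smaller index. We do not determine the exact value of $\gssd^i_{2^m}(\cK)$ in general. The two bounds in Theorem \ref{thm:exact} differ by one when $i-1$ does not divide $m$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
\subsection{Milnor $K$-theory of fields}
We use the following known results.

\begin{thm}\label{thm:known}
Let $E$ be a field.
\begin{enumerate}[\upshape(a)]
\item \cite[I, \S5]{BT} If all finite extensions of $E$ have $p$-power degree and $[E':E]=p$, then $K_j(E')=K_{j-1}(E)\cdot K_1(E')$ for $j\geq1$.
\item \cite[\S2]{BK}, \cite{Iz91} If $E$ has characteristic $p$, then $\dlog:K_j(E)/p\to\Omega^j_E$ is injective, and $K_j(E)$ has no $p$-torsion.
\item If $E$ contains a primitive $p^m$-th root of unity, then multiplication by $p^{m-1}$ embeds $K_j(E)/p$ in $K_j(E)/p^m$.
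\item \cite[\S3]{EL} Suppose that $2\in E^\times$ and that $-1$ is a square. Then $\{a,b_1,\dots,b_q\}$ vanishes modulo $2$ if and only if $a$ is a value of the Pfister form $\sum_H b^H\xi_H^2$. In particular, the nonzero values of this form are a group.
\end{enumerate}
\end{thm}

Part (c) follows from the norm residue isomorphism \cite{Voe}, which shows that the map $H^{j-1}(E,\Z/p^m)\to H^{j-1}(E,\Z/p^{m-1})$ is onto.

\subsection{The unit filtration}
For $t\geq1$ put $U^t=1+\fm_\cK^t$. Let $U^tK_i(\cK)$ be the subgroup generated by the symbols with first entry in $U^t$. The first three facts below are in \cite[\S4]{BK}, and the last follows from Hensel's lemma.
\begin{enumerate}[(U1)]
\item Lifting entries, and multiplying the second summand by $\{\pi\}$, gives an isomorphism $K_i(\kappa)\oplus K_{i-1}(\kappa)\cong K_i(\cK)/U^1K_i(\cK)$.
\item $U^sK_i\cdot U^tK_j\subseteq U^{s+t}K_{i+j}$.
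\item There is a surjective homomorphism $\Omega_\kappa^{i-1}\oplus\Omega_\kappa^{i-2}\to U^tK_i/U^{t+1}K_i$. It sends $\bar a\dlog\bar b$ to $\{1+\pi^ta,b\}$ on the first summand and to $\{1+\pi^ta,b,\pi\}$ on the second.
\item $U^{t+e}=(U^t)^p$ for $t>e/(p-1)$.
\end{enumerate}
For $a,h\in\fm_\cK$ with $h\neq0$, expanding the relation $\{1+h(1+a),-h(1+a)\}=0$ gives
\begin{equation}\label{eq:identity}
\{1+a,1+h\}=\Bigl\{1+\frac{ah}{1+h},\,-h(1+a)\Bigr\}.
\end{equation}

\subsection{Artin--Schreier symbols}\label{sec:AS}
For a field $E$ of characteristic $p$, the group $H_p^{q+1}(E)$ is the quotient of $\Omega_E^q$ by the exact forms and the forms $(f^p-f)\dlog b$. Equivalently, it is the quotient of $E\otimes(E^\times)^{\otimes q}$ by the tensors $f\otimes b$ in which two entries of $b$ agree, or $f=b_1$, or $f=g^p-g$ for some $g$ \cite{Kat}.

In this subsection assume that $\cK$ contains a primitive $p$-th root of unity $\zeta$, and also $\sqrt{-1}$ if $p=2$. Put $z=(\zeta-1)^p$, so that $v(z)=e'$. For $v(f)>-e'$ write
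\[
[f]=\{1+zf\}\in K_1(\cK)/p.
\]

\begin{lemma}\label{lem:rules}
Let $f$, $f'$ and $g^p$ have valuation greater than $-e'/2$, and let $b\in\cK^\times$. In $K_*(\cK)/p$,
\[
[f+f']=[f]+[f'],\qquad[g^p]=[g],\qquad[f]\{f\}=0\ \ (f\neq0),\qquad\{b,b\}=0.
\]
Moreover $[f]=0$ if $v(f)>0$, and $[f]\{u\}=0$ if $u\in U^t$ with $t+v(f)>0$.
\end{lemma}
\begin{proof}
By (U4), $U^{e'+1}$ consists of $p$-th powers. With (U2), this gives the first relation and the last sentence. The polynomial
\begin{equation}\label{eq:AS}
Q(Y)=z^{-1}\bigl((1+(\zeta-1)Y)^p-1\bigr)
\end{equation}
differs from $Y^p-Y$ by a $\Z[\zeta]$-linear combination of $(\zeta-1)Y$ and the terms $(\zeta-1)^{t-1}Y^t$ with $2\leq t<p$. Since $v(g)>-v(\zeta-1)/2$, we have $Q(g)\equiv g^p-g$ modulo $\fm_\cK$. As $[Q(g)]=0$, the second relation follows. The other two hold because $-z$ and $-1$ are $p$-th powers.
\end{proof}

Consider a finite expression $\sum_\alpha f_\alpha\dlog b_\alpha$ over a discretely valued field $F$, where the $b_\alpha$ are $q$-tuples. Its \emph{order} is $t=\min v(f_\alpha)$, and its \emph{initial form} is $\sum_{v(f_\alpha)=t}\tilde f_\alpha\dlog\tilde b_\alpha\in\Omega^q_{\wt F}$.

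\begin{thm}[Kato, Izhboldin]\label{thm:kato}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $F$ has characteristic $p$, an expression of negative order whose initial form is not closed is nonzero in $H_p^{q+1}(F)$.
\item If an expression over $\cK$ has order $t$ with $-e'<t<0$, and its initial form is not closed, then $\sum_\alpha[f_\alpha]\{b_\alpha\}\neq0$ in $K_{q+1}(\cK)/p$.
\item The map $H_p^{q+1}(\kappa)\oplus H_p^q(\kappa)\to K_{q+1}(\cK)/p$ that sends $(\bar f\dlog\bar b,\ \bar f'\dlog\bar b')$ to $[f]\{b\}+[f']\{b',\pi\}$ is injective.
\end{enumerate}
\end{thm}

These statements are \cite[Theorem 2.5]{Iz96} and \cite[Theorem 2]{Kat}, applied to the completion. There the graded piece of order $t$ is given as $\Omega^q_{\bar F}$ if $p\nmid t$, and as $\Omega^q_{\bar F}\oplus\Omega^{q-1}_{\bar F}$ modulo closed forms if $p\mid t$. In both cases this is the group of forms $\tilde\pi^t(\omega+\omega'\wedge\dlog\tilde\pi)$ modulo the closed ones.

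\subsection{Expansions in a $p$-basis}
\begin{lemma}\label{lem:approx}
Let $b$ be an independent tuple in $\cK$, and put $R=\wt\cK^p(\tilde b)$.
\begin{enumerate}[\upshape(a)]
\item For $c_H\in\cK$ we have $v(\sum_Hc_H^pb^H)=\min_Hv(c_H^pb^H)$.
\item Every $a\in\cK^\times$ can be written as $a=\sum_Hc_H^pb^H+a'$, where $v(a')\geq v(a)$ and either $a'\in pa\cO_\cK$ or $\tilde a'\notin R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from independence. For (b), start with all $c_H=0$. Suppose that $a'\notin pa\cO_\cK$ and $\tilde a'\in R$. Clearing denominators and taking homogeneous parts shows that $\tilde a'$ is the initial form of a sum $\sum d_H^pb^H$. Replace $c_H$ by $c_H+d_H$. The cross terms lie in $pa\cO_\cK$, so $v(a')$ increases. This can happen at most $e$ times.
\end{proof}

Let $\tau$ be a $p$-basis of a field of characteristic $p$. For $H\neq0$, let $j(H)$ be the first index $j$ with $H_j\neq0$. We call a form \emph{reduced} if it has the shape
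\[
\sum_{H\neq0}\ \sum_{J\not\ni j(H)}c_{H,J}^p\,\tau^H\dlog\tau_J.
\]
In its differential, the coefficient of $\tau^H\dlog\tau_{j(H)}\wedge\dlog\tau_J$ is $H_{j(H)}c_{H,J}^p$. So a nonzero reduced form is not closed. Now let $\tau$ be a tuple in a discretely valued field $F$ such that $\tilde\tau$ is a $p$-basis of $\wt F$. A nonzero expression of the above shape then has a nonzero reduced initial form, which is therefore not closed.

\begin{lemma}\label{lem:cartier}
Let $E'/E$ be a finite extension of fields of characteristic $p$, and let $\lambda$ and $\tau$ be finite $p$-bases of $E$ and $E'$. Let $\omega\neq0$ lie in $\dlog K_q(E')$, where $q$ is less than the $p$-rank. Then there are a monomial $f$ in $\lambda$, an integer $t\geq0$, a form $\eta_0$ and a nonzero reduced form $\eta_1$ such that
\[
g^{p^{t+1}}f\omega=g\eta_0+g^p\eta_1\quad\text{in }H_p^{q+1}(E')\qquad\text{for all }g\in E'.
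\]
\end{lemma}
\begin{proof}
Let $C$ be the Cartier operator on closed forms. It fixes $\omega$, satisfies $C(g^p\eta)=gC(\eta)$, and preserves classes in $H_p^{q+1}(E')$. Put $Z_0=\Omega^q_{E'}$ and $Z_{t+1}=\{\eta:d\eta=0,\ C\eta\in Z_t\}$. Then $Z_t$ is a vector space over $E'^{p^t}$.

Let $p^s$ be the inseparable degree of $E'/E$. The monomials in $\lambda$ span the field $E\cdot E'^{p^{s+1}}$ over $E'^{p^{s+1}}$. This field contains the separable closure of $E$ in $E'$, and hence contains $E'^{p^s}$. Suppose that $f\omega\in Z_{s+1}$ for all monomials $f$. Then $h^{p^s}\omega\in Z_{s+1}$ for all $h\in E'$, so $h\omega$ is closed. Thus $dh\wedge\omega=0$ for all $h$, which is impossible because $q$ is less than the $p$-rank.

So there are $f$ and $t$ such that $f\omega\in Z_t$ and $\eta=C^t(f\omega)$ is not closed. The form $g^{p^{t+1}}f\omega$ has the same class as $g^p\eta$. Expand $\eta=\sum c_{H,J}^p\tau^H\dlog\tau_J$. The forms $c^p\tau^H\dlog(\tau^H)\wedge\dlog\tau_{J'}$ are exact. Modulo these, the terms with $H\neq0$ add up to a reduced form $\eta_1$, and $d\eta_1=d\eta\neq0$. Take $\eta_0=\sum_Jc_{0,J}\dlog\tau_J$.
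\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We follow the subgroup
\[
M(\cK)=pK_i(\cK)+U^1K_i(\cK)
\]
through the tower. In the next two lemmas, $\cL/\cK$ is the step defined by a set $A$, with $b=r-|A|$ and gain $g$.

\begin{lemma}\label{lem:U1}
We have $\Res U^1K_i(\cK)\subseteq p^gU^1K_i(\cL)$.
\end{lemma}
\begin{proof}
By (U3), each quotient $U^tK_i/U^{t+1}K_i$ is generated by symbols $\{u,\lambda_I\}$ with $u\in U^t$ and $|I|=i-1$. By (U4), $U^tK_i\subseteq p^gU^1K_i$ for large $t$. So these symbols generate $U^1K_i(\cK)$ modulo $p^gU^1K_i(\cK)$. At least $g$ entries of each $\lambda_I$ become $p$-th powers in $\cL$.
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
Suppose that the absolute Galois group of $\kappa$ is a pro-$p$ group and that $b\leq i-1$. Then
\[
\Res K_i(\cK)\subseteq\begin{cases}p^gM(\cL)&\text{if $p$ is odd or $g=0$},\\2^{g-1}M(\cL)&\text{if $p=2$ and $g\geq1$}.\end{cases}
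\]
\end{lemma}
\begin{proof}
Let $G=\cK^\times\cap\cL^{\times p}(1+p\cO_\cL)$. Let $\kappa_0$ be the field generated over $\kappa^p$ by the residues of the units $\lambda_j$ with $j\in A$. Every element of $\kappa_0^\times$ has a lift to $\cK$ that is a sum of $p$-th powers in $\cO_\cL$. Such a lift is congruent to a $p$-th power modulo $p$, so it lies in $G$.

We claim that $K_i(\cK)/U^1K_i(\cK)$ is generated by symbols with at least $i-b=g+1$ entries in $G$. Write $[\kappa:\kappa_0]=p^a$. All fields between $\kappa_0$ and $\kappa$ have the same absolute Galois group. Applying Theorem \ref{thm:known}(a) $a$ times gives
\[
K_j(\kappa)=K_{j-a}(\kappa_0)\cdot K_a(\kappa)\qquad(j\geq a).
\]
Use this for $j=i$ and $j=i-1$ in (U1), with $\pi$ the uniformizer in $\lambda$. If the step extracts a root of $\pi$, then $a=b$ and $\pi\in G$. Otherwise $a=b-1$. The claim follows in both cases.

By (U2), a symbol with $g+1$ entries in $G$ restricts to an element of
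\[
p^{g+1}K_i(\cL)+\sum_{t=1}^{g+1}p^{g+1-t}\,U^{te}K_i(\cL),
\]
where $e$ now refers to $\cL$. If $p$ is odd, (U4) gives $U^{te}K_i\subseteq p^{t-1}U^eK_i$, so every term lies in $p^gM(\cL)$. If $p=2$, the first term and the term with $t=1$ lie in $2^gM(\cL)$. For $t\geq2$ we have $U^{te}K_i\subseteq2^{t-2}U^{2e}K_i$, so those terms lie in $2^{g-1}M(\cL)$. Lemma \ref{lem:U1} takes care of $U^1K_i(\cK)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cK'$ be the unramified extension of $\cK$ corresponding to a Sylow pro-$p$ subgroup of the absolute Galois group of $\kappa$. Then $\lambda$ is a pseudo-basis of $\cK'$. The field $\cL\cK'$ is a union of extensions of $\cL$ of degree prime to $p$, so $K_i(\cL)/p^m$ injects into $K_i(\cL\cK')/p^m$ for all $m$. We may therefore assume that $\cK=\cK'$.

A step of gain $g$ maps $M$ into $p^gM$. This is clear for $g=0$, and follows from the two lemmas for $g\geq1$. So a factor of $p$ can be lost only at the first step.

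We may assume that $\sigma\geq1$. Begin with the step $A_1$, whose gain is positive. Lemma \ref{lem:key} and \eqref{eq:gain} give divisibility by $p^\sigma$ for odd $p$, and by $2^{\sigma-1}$ for $p=2$. If $i\leq r$ and $\ell_{i-1}<\ell_i$, begin instead with $A_{\ell_i}$. This step has $b=i-1$ and gain zero, so it maps $K_i$ into $M$ and nothing is lost. Finally, if $i=n+2$, then $K_i(\cK)=M(\cK)$ by (U1), because $K_j(\kappa)/p\subseteq\Omega^j_\kappa=0$ for $j>n$.
\end{proof}

\begin{remark}\label{rmk:M}
The proof also shows, for every $\cK$ and $p$, that a tower of steps of total gain $g$ maps $M(\cK)$ into $p^gK_i$.
\end{remark}

\section{The case of residual characteristic two}\label{sec:two}
In this section $\cK$ and $k$ are as in Theorem \ref{thm:two}, and $\cL$ is a finite extension of $\cK$. The symbols $v$ and $e$ refer to $\cL$. Both $-1$ and $2$ are squares in $\cK$. Until \S\ref{sec:loss}, all symbols are taken modulo $2$.

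\subsection{Two nonvanishing lemmas}
\begin{lemma}\label{lem:tame}
If $a_1,\dots,a_q\in\cL^\times$ are independent and $q<n$, then $[f]\{a_1,\dots,a_q\}\neq0$ over $\cL$ for some $f\in\cO_\cK$.
\end{lemma}
\begin{proof}
Multiplying the $a_j$ by squares and by one another, we may assume that they are units, except that one may be a uniformizer. Let $\omega\neq0$ be the logarithmic form of the residues of the units. By Theorem \ref{thm:kato}(c), it suffices to find a $\kappa$-multiple of $\omega$ that is nonzero in $H_2^*(\fl)$.

Choose a divisorial valuation on the function field $\fl$. A uniformizer and lifts of a $2$-basis of its residue field form a $2$-basis $\tau$ of $\fl$. Apply Lemma \ref{lem:cartier} to $\fl/\kappa$, and take $g\in\kappa$ with a pole of high order. Then $g\eta_0+g^2\eta_1$ has the same initial form as $g^2\eta_1$, and Theorem \ref{thm:kato}(a) applies.
\end{proof}

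\begin{lemma}\label{lem:jac}
Let $y_1,y_2,b_1,\dots,b_q\in\fl$ be $2$-independent, and let $A_1,A_2\in\fl$. Then there are $c_1,c_2\in k$ such that
\[
h_1\,dh_2\wedge\dlog b\neq0\ \text{ in }H_2^{q+2}(\fl),\qquad\text{where }h_j=\frac{A_j+c_jy_j}{(y_j+c_j)^2}.
\]
\end{lemma}
\begin{proof}
Complete $(y_1,y_2,b)$ to a $2$-basis of $\fl$ by a tuple $\nu$, and put $F=k(\nu^{1/2^\infty})(b)$. Then $b$ is a $2$-basis of $F$, and $\fl F$ is finite and separable over $F(y_1,y_2)$. We may replace $\fl$ by $\fl F$. It is then the function field of a surface $Y$, \'etale over $\mathbb A_F^2$, on which $A_1$ and $A_2$ are regular.

Let $\partial_j=\partial/\partial y_j$, and put
\begin{align*}
\Delta&=(\partial_1A_1+y_1)(\partial_2A_2+y_2)+\partial_2A_1\,\partial_1A_2\\
&=y_1y_2+\partial_1(A_1\partial_2A_2+y_2A_1)+\partial_2(A_1\partial_1A_2+y_1A_2).
\end{align*}
Since $\partial_j^2=0$, we have $\partial_1\partial_2\Delta=1$, so $\Delta\neq0$. As $k$ is infinite, there is a point $P\in Y$ with $\Delta(P)\neq0$ lying over some $(c_1,c_2)\in k\times k$. The functions $t_j=y_j+c_j$ are regular parameters at $P$, and $b$ is a $2$-basis of $F(P)$.

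Choose $a_j\in\cO_{Y,P}^2[b]$ such that $N_j=A_j+c_jy_j+a_j$ vanishes at $P$. Changing $h_j$ by an element of $\fl^2(b)$ changes our form by an exact form. So its class is that of
\[
(t_1t_2)^{-2}N_1\,(t_1\partial_1N_2\dlog t_1+t_2\partial_2N_2\dlog t_2)\wedge\dlog b.
\]
For the valuation given by the order of vanishing at $P$, we have $\tilde\fl=F(P)(\tilde t_1,\tilde t_2)$. The initial forms $\wt N_1,\wt N_2$ are linear in $\tilde t_1,\tilde t_2$, with determinant $\Delta(P)$. The expression above therefore has order $-2$, and the differential of its initial form is
\[
\Delta(P)(\tilde t_1\tilde t_2)^{-2}\,d\tilde t_1\wedge d\tilde t_2\wedge\dlog b\neq0.
\]
Now apply Theorem \ref{thm:kato}(a).
\end{proof}

\subsection{A symbol that survives}
\begin{prop}\label{prop:survive}
Let $2\leq i\leq n$. Let $x_1,x_2\in\cO_\cK^\times$ have residues that are $2$-independent in $\kappa$, and suppose that $\bar x_j=y_j^2$ with $y_j\in\fl$. Let $b=(b_1,\dots,b_{i-2})$ be a tuple in $\cK^\times$ such that $y_1,y_2,\tilde b$ are $2$-independent in $\wt\cL$. Assume one of the following:
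\begin{enumerate}[\upshape(i)]
\item all $b_j$ are units;
\item one $b_j$ is a uniformizer of $\cL$, the others are units, and $\fl^2\subseteq\kappa$.
\end{enumerate}
Then $\{a,a',b\}\neq0$ over $\cL$ for some $a,a'\in\cK^\times$.
\end{prop}
\begin{proof}
Suppose that all these symbols vanish. Put $\phi(\xi)=\sum_Hb^H\xi_H^2$ and $R_0=\wt\cL^2(\tilde b)$. For a scalar $c$, let $\xi+c$ be the vector obtained by adding $c$ to the coordinate $\xi_0$. Let $\mathcal R$ be the set of elements of $\cO_\cL$ that are congruent modulo $2$ to a value of $\phi$. By Lemma \ref{lem:approx}(a), $\phi$ is additive modulo $2$ on the vectors where it takes integral values. With Theorem \ref{thm:known}(d), this shows that $\mathcal R$ is a ring.

\smallskip
\emph{Step 1: a representation of $x_1$.} Since $\{x_1,x_2,b\}=0$, we can write
\begin{equation}\label{eq:rep}
x_1=\phi(\eta)+x_2\phi(\eta').
\end{equation}
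If $v(\phi(\eta'))<0$, divide by $\phi(\eta')$ and exchange the roles of $x_1$ and $x_2$. So we may assume that $\phi(\eta)$ and $\phi(\eta')$ are integral. For lifts $\hat y_j$ of $y_j$ we then have $\phi(\eta+\hat y_2\eta'+\hat y_1)\in\fm_\cL$, and hence $y_1=\bar\eta_0+y_2\bar\eta_0'$. By independence, $\bar\eta_0$ and $\bar\eta_0'$ do not both lie in $R_0$. Also $x_1x_2=\phi(x_2\eta')+x_2\phi(\eta)$. So for $x=x_1$ or $x=x_1x_2$ we have
\begin{equation}\label{eq:s}
x=\phi(\xi)+x_2\phi(\xi'),\qquad s:=\xi_0\in\cO_\cL^\times,\qquad\bar s\notin R_0.
\end{equation}

\smallskip
\emph{Step 2: $x_2$ lies in $\mathcal R$.} Suppose not. Since $\bar x_2\in R_0$, Lemma \ref{lem:approx}(b) shows that $x_2$ is a value of $\phi$ times $1+h$, where $0<v(h)<e$ and $\tilde h\notin R_0$. Put
\[
R=R_0(\tilde h),\qquad\beta=\{h,b\},\qquad f=\frac{sh}{2(1+h)}.
\]
Then $-e<v(f)<0$. Let $c\in\cO_\cK$. The element $x+c^2$ is a unit, because $\bar x\notin\kappa^2$. It annihilates $\{x_2,b\}=\{1+h,b\}$ by assumption. So does $x+c^2+2cs=\phi(\xi+c)+x_2\phi(\xi')$. Applying \eqref{eq:identity} and Lemma \ref{lem:rules} to the quotient of these two elements gives
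\begin{equation}\label{eq:test}
\Bigl[\frac{cf}{x+c^2}\Bigr]\beta=0\qquad\text{for all }c\in\cO_\cK.
\end{equation}

We need a rule for simplifying such symbols. An element of $R$ has a unique expansion over $\wt\cL^2$ in the squarefree monomials in $(\tilde h,\tilde b)$. Let $\psi:R\to\wt\cL$ send it to the square root of its constant term. Note that $\psi(y^2a)=y\psi(a)$. Given $w\in\cL^\times$ with $v(w)>-e$, apply Lemma \ref{lem:approx}(b) to $w$ and the tuple $(h,b)$. Let $g^2$ be the constant term and $w'$ the remainder. By Lemma \ref{lem:rules}, the other terms contribute nothing after multiplication by $\beta$, and so
\begin{equation}\label{eq:reduce}
[u^2w]\beta=[ug+u^2w']\beta\qquad\text{for all }u\in\cO_\cL.
\end{equation}
Here $v(g)\geq v(w)/2$, and either $v(w')>0$ or $\tilde w'\notin R$. We have $\tilde w\in R$ if and only if $v(w')>v(w)$. If this holds and $\psi(\tilde w)\neq0$, then $v(g)=v(w)/2$ and $\tilde g=\psi(\tilde w)$.

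Put $\Phi=\bar x\tilde f$. We claim that
\begin{equation}\label{eq:claim}
\tilde\delta\Phi\in R\ \text{ and }\ \psi(\tilde\delta\Phi)\in R\qquad\text{for all }\delta\in\cO_\cK\text{ with }t:=v(\delta f)<0.
\end{equation}
Let $\gamma\in\cO_\cK$ lift an element of $k$. Put $c=\gamma^2\delta$ and $X=x+c^2$. Then
\[
cf/X=(\gamma/X)^2w_1+(\gamma^3/X)^2w_2,\qquad\text{where }w_1=\delta xf,\quad w_2=\delta^3f.
\]
Let $g_j$ and $w_j'$ be attached to $w_j$ as above. By \eqref{eq:test} and \eqref{eq:reduce}, we have $[P(\gamma)/X^2]\beta=0$, where
\[
P(T)=(g_1T+g_2T^3)(x+\delta^2T^4)+w_1'T^2+w_2'T^6.
\]
Let $t_0$ be the least valuation of a coefficient of $P$, and suppose that $t_0<0$. By Theorem \ref{thm:kato}(b), the image of $P(\gamma)$ in $\fm_\cL^{t_0}/\fm_\cL^{t_0+1}$ lies in $R$ for every $\bar\gamma\in k$. Since $k$ is an infinite subfield of $R$, every coefficient of valuation $t_0$ then has its initial form in $R$.

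The coefficients of odd powers of $T$ have valuation at least $t/2$. If some $w_j'$ had valuation at most $t/2$, then $t_0$ would be negative and attained by $w_1'$ or $w_2'$, contrary to what we just showed. So $v(w_j')>t/2$ for $j=1,2$, and in particular $\tilde w_1=\tilde\delta\Phi\in R$. If $\psi(\tilde w_1)\neq0$, the coefficient $g_1x$ has valuation $t/2=t_0$, and so $\psi(\tilde w_1)=\tilde g_1\in R$. This proves \eqref{eq:claim}. Taking $\delta=1$ gives $\Phi\in R$.

Next we show that $\psi(\tilde b^H\Phi)=0$ for every $H$. Suppose first that $v(b^Hf)<0$. Use \eqref{eq:claim} with $\delta=b^H$, $b^Hx_1$ and $b^Hx_2$. It shows that the products of $\psi(\tilde b^H\Phi)$ with $1$, $y_1$ and $y_2$ all lie in $R$. Since $[R:R_0]=2$, the elements $y_1,y_2$ are not both in $R$. So $\psi(\tilde b^H\Phi)=0$.

Otherwise we are in case (ii), with $v(b^H)=1$ and $v(f)=-1$. Given $u\in\cO_\cL$, choose $\delta\in\cO_\cK$ with $\bar\delta=\bar u^2$, and take $c=b^H\delta$. Then $cf/(x+c^2)\equiv(u/x)^2w$ modulo $\fm_\cL$, where $w=b^Hxf$ is a unit with $\tilde w\in R$. By \eqref{eq:test} and \eqref{eq:reduce}, $[ug/x]\beta=0$ for all $u$. If $\psi(\tilde w)\neq0$, then $g$ is a unit, and this contradicts Lemma \ref{lem:tame}.

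So all the monomials $\tilde b^H$ have coefficient zero in $\Phi$, that is, $\Phi\in\tilde hR_0$. But $\Phi=\bar x\bar s\tilde h/\tilde2$, and $\bar x$ and $\tilde2$ are squares. Hence $\bar s\in R_0$, which contradicts \eqref{eq:s}.

\smallskip
\emph{Step 3: conclusion.} By Step 2 and \eqref{eq:rep}, both $x_j$ lie in $\mathcal R$. Write $x_j=\phi(\xi^{(j)})+2A_j$ with $A_j\in\cO_\cL$. As in Step 1, $\xi^{(j)}_0$ has residue $y_j$. Apply Lemma \ref{lem:jac} to $\bar A_1,\bar A_2$ and the residues of the units in $b$. Lift the resulting constants to $\hat c_j\in\cO_\cK$. Then
\[
x_j+\hat c_j^2=\phi(\xi^{(j)}+\hat c_j)+2(A_j-\hat c_j\xi_0^{(j)})=\phi(\xi^{(j)}+\hat c_j)(1+2\hat h_j),
\]
where $\hat h_j$ lifts the nonzero element $h_j$ of that lemma. By \eqref{eq:identity},
\[
\{x_1+\hat c_1^2,\ x_2+\hat c_2^2,\ b\}=\{1+2\hat h_1,\ 1+2\hat h_2,\ b\}=[\hat h_1\hat h_2]\{\hat h_2,b\}.
\]
This is nonzero by Lemma \ref{lem:jac} and Theorem \ref{thm:kato}(c), a contradiction.
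\end{proof}

\subsection{The least degree}\label{sec:least}
\begin{proof}[Proof of Theorem \ref{thm:two}]
For $i\geq3$, the upper bound is Corollary \ref{cor:degree}, since $D(2)=n+4-i$. For $i=2$ we recall the construction of \cite[Theorem 2.4]{PS}. Adjoining square roots of $n-1$ of the units in a pseudo-basis kills $\Omega^2_\kappa$. By (U1) and Theorem \ref{thm:known}(b), it maps $K_2(\cK)$ into $M+\{\pi\}K_1$. Modulo $2$, this subgroup is killed by a further step that extracts all $n+1$ square roots (Lemma \ref{lem:U1}). The total degree is $2^{2n}$.

Now let $\cL$ split $K_i(\cK)/2$. By Lemma \ref{lem:tame}, no $i-1$ members of a pseudo-basis of $\cK$ are independent in $\cL$. So $[\wt\cL^2\wt\cK:\wt\cL^2]\leq2^{i-2}$, and therefore
\begin{equation}\label{eq:first}
2^{n+3-i}\ \text{ divides }\ [\wt\cL:\wt\cL^2\wt\cK].
\end{equation}

Suppose that $i=2$. Then $\wt\cK\subseteq\wt\cL^2$, so the ramification index is even and $\kappa^{1/2}\subseteq\fl$. By Proposition \ref{prop:survive}, no two square roots of members of a $2$-basis of $\kappa$ are $2$-independent in $\fl$. Thus $[\fl^2\kappa^{1/2}:\fl^2]\leq2$, and so $[\fl:\kappa^{1/2}]\geq2^{n-1}$. This gives $[\cL:\cK]\geq2\cdot2^n\cdot2^{n-1}=2^{2n}$.

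Suppose that $i\geq3$ and $[\cL:\cK]<2^{n+4-i}$. By \eqref{eq:first}, the degree is $2^{n+3-i}$ and $\wt\cL^2\subseteq\wt\cK$. So $\fl^2\subseteq\kappa$, and the ramification index is $2$ or $1$. Choose lifts $x_1,\dots,x_n$ of a $2$-basis of $\kappa$ such that $\fl=\kappa(\sqrt{\bar x_1},\dots,\sqrt{\bar x_a})$. If the ramification index is $2$, then $a=n+2-i$, and we put $b=(x_{a+1},\dots,x_n)$. If it is $1$, then $a=n+3-i$, and we put $b=(x_{a+1},\dots,x_n,\pi)$. In both cases $a\geq2$, and Proposition \ref{prop:survive} gives a symbol that $\cL$ does not split.
\end{proof}

\subsection{The loss of a factor two}\label{sec:loss}
\begin{proof}[Proof of Proposition \ref{prop:sharp} for $\epsilon=1$]
Take $\cK$ as in this section, containing $\mu_{2^\sigma}$. Order a pseudo-basis so that $\lambda_{i-1}$ and $\lambda_i$ are units. Let $\cL=\cK(\tau)$ have type $\bl$, and put $\ell=\ell_{i-1}=\ell_i$. Apply Lemma \ref{lem:jac} with $A_1=A_2=0$ to $y_1=\bar\tau_{i-1}$, $y_2=\bar\tau_i$ and the residues of the units among $\tau_1,\dots,\tau_{i-2}$. Here $h_1\,dh_2=h_1h_2\dlog y_2$. Let $u_j\in\cO_\cK$ lift $c_j^{2^{\ell-1}}$, and put
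\[
\alpha=\{\lambda_{i-1}+u_1^2,\ \lambda_i+u_2^2,\ \lambda_1,\dots,\lambda_{i-2}\}.
\]
Take first the step defined by $\{j:\ell_j\geq\ell\}$. Let $g$ be its gain and $\lambda'$ the new pseudo-basis. The first two entries of $\alpha$ become squares times $1+2h_1'$ and $1+2h_2'$, where $h_j'$ has residue $h_j^{2^{\ell-1}}$. Moreover, $h_2'/\lambda_i'$ is a square times a principal unit. By \eqref{eq:identity}, (U2) and (U4),
\[
\alpha\equiv2^{g-1}\{1+4h_1'h_2',\ \lambda_i',\lambda_1',\dots,\lambda_{i-2}'\}\pmod{2^gM}.
\]
Remark \ref{rmk:M} now gives $\alpha_\cL\equiv2^{\sigma-1}\{1+4h_1'h_2',\tau_i,\tau_1,\dots,\tau_{i-2}\}$ modulo $2^\sigma K_i(\cL)$. The last symbol is nonzero modulo $2$, by the choice of the $c_j$ and Theorem \ref{thm:kato}(c). So $\alpha_\cL\notin2^\sigma K_i(\cL)$ by Theorem \ref{thm:known}(c).
\end{proof}

\section{Applications to period-index problems}\label{sec:appl}
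In this section $q=i-1$, so that $D(m)=m+(r-q)\lceil m/q\rceil$.

\subsection{A degree estimate in characteristic $p$}
The ordering of generators in the next proof goes back to Pickert \cite{Pic}.

\begin{lemma}\label{lem:degree}
Let $E'/E$ be a finite extension in characteristic $p$, let $\lambda_1,\dots,\lambda_r$ be a $p$-basis of $E$, and let $1\leq q\leq r$. If $\{\lambda_I\}\in p^mK_q(E')$ for all $I$ of size $q$, then $[E':E]\geq p^{D(m)}$.
\end{lemma}
\begin{proof}
Choose $N$ with $p^N>[E':E]$, and put $F_0=E'^{p^N}$. Number the $\lambda_j$ successively, so that $\lambda_j$ has the largest possible degree over $F_{j-1}=F_0(\lambda_1,\dots,\lambda_{j-1})$. Call this degree $p^{N-\ell_j}$. Then $0\leq\ell_1\leq\dots\leq\ell_r$. Since $[E':F_0]=p^{Nr}$ and $E\subseteq F_r$,
\[
p^{\ell_1+\dots+\ell_r}=[E':F_r]\leq[E':E].
\]
It suffices to prove that $\sigma=\ell_1+\dots+\ell_q$ is at least $m$, for then $\ell_j\geq\lceil m/q\rceil$ for all $j\geq q$.

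Let $F\subseteq E'$ be generated over $F_0$ by fewer than $r$ elements. Then some element of $E'$ has degree $p^N$ over $F$. Indeed, otherwise $F_0\subseteq F^p$, and $F$ would have $p$-rank less than $r$. So we can choose $b_{q+1},\dots,b_r\in E'$ such that $F=F_q(b_{q+1},\dots,b_r)$ satisfies $[E':F]=p^\sigma$. As $\sigma<N$, we have $F_0\subseteq F^p$. Hence $\lambda_1,\dots,\lambda_q,b_{q+1},\dots,b_r$ is a $p$-basis of $F$, and its symbol $\beta$ is not in $pK_r(F)$.

By hypothesis $\beta_{E'}\in p^mK_r(E')$. Taking norms gives $p^\sigma\beta\in p^mK_r(F)$. Since $K_r(F)$ has no $p$-torsion, $\sigma\geq m$.
\end{proof}

\subsection{The exact splitting dimension}\label{sec:exact}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
The upper bounds follow from Corollary \ref{cor:degree}, applied to the finite extensions of $\cK$. Now let $p$ be arbitrary, and put $s=\gssd^i_{p^m}(\cK)$. We construct an extension of degree at most $p^s$ to which Lemma \ref{lem:degree} applies. Note that $1\leq q<r$.

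\smallskip
\emph{Step 1: limit fields.} For $N>m$, let $\cK_N=\cK(\mu_{p^N})$. Choose a pseudo-basis $\lambda_N$ of $\cK_N$ whose last entry is the uniformizer $\pi_N$. Let $w$ be the valuation on the finite extensions of $\cK_N$ with $w(\pi_N)=1$. Then $w(p)\to\infty$ as $N\to\infty$. Fix a nonprincipal ultrafilter on the indices $N$. The words ``almost all'' refer to it, and $\prod^*$ denotes the ultraproduct.

Given a sequence $F=(F_N)$ of finite extensions $F_N/\cK_N$, put $F^*=\prod^*F_N$. Let $\cO_F^*\subset F^*$ consist of the classes of sequences on which $w$ is bounded below. This ring is a localization of the henselian valuation ring $\prod^*\cO_{F_N}$, so it is a henselian valuation ring. Its maximal ideal $\fm_F^*$ consists of the sequences on which $w$ tends to infinity along the ultrafilter. Its residue field $F^\flat$ has characteristic $p$.

Suppose that $\tau_N$ are independent $r$-tuples in $F_N$ on which $w$ is bounded. Then they define a $p$-basis of $F^\flat$. Indeed, Lemma \ref{lem:approx}(a) gives $p$-independence, and Lemma \ref{lem:approx}(b) gives generation.

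\smallskip
\emph{Step 2: the finite sets.} Write $\lambda=(\lambda_N)$ and $\pi=(\pi_N)$. Let $f=\lambda^H$ with $H\in\Z^r$. The Artin--Schreier class of $f$ in $H^1(\cK^\flat,\Z/p)$ lifts to
\[
H^1(\cK^\flat,\Z/p^m)=H^1(\cO_\cK^*,\Z/p^m).
\]
Fix such a lift. By Kummer theory, the generic fibre of this torsor is $\cK^*[X]/(X^{p^m}-a_f)$ for some $a_f=(a_{f,N})$. The equation $Q(Y)=f$, with $Q$ as in \eqref{eq:AS}, lifts $Y^p-Y=f$. Hence $a_f$ and $1+zf$ generate the same subgroup of $\cK^{*\times}$ modulo $p$-th powers.

For any sequence $F$, every $u\in1+\fm_F^*$ is a norm from the base change of this torsor to $\cO_F^*$. This holds because the norm map of a finite \'etale algebra is smooth on units and $\cO_F^*$ is henselian. The projection formula then gives
\begin{equation}\label{eq:norm}
\{a_{f,N},u_N\}\in p^mK_2(F_N)\qquad\text{for almost all }N.
\end{equation}

Let $S_N\subset K_i(\cK_N)/p^m$ be the finite set of symbols $\{a_{f,N},\lambda_{N,I}\}$, where $|I|=q$ and $f=\lambda^H$ with all $|H_j|\leq N$. It has a splitting field whose degree is not divisible by $p^{s+1}$. Passing to the fixed fields of nested Sylow $p$-subgroups in a Galois closure, we obtain
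\[
\cK_N\subseteq\cK_N'\subseteq\cL_N,\qquad p\nmid[\cK_N':\cK_N],\qquad[\cL_N:\cK_N']\leq p^s,
\]
where $\cL_N$ splits $S_N$. Put $E=\cK'^\flat$ and $E'=\cL^\flat$. Then $[E':E]\leq p^s$. The tuple $\lambda_N$ remains independent in $\cK_N'$, so $\lambda$ is a $p$-basis of $E$. Pseudo-bases $\tau_N$ of $\cL_N$ give a $p$-basis $\tau$ of $E'$.

\smallskip
\emph{Step 3: divisibility over $E'$.} By Lemma \ref{lem:degree}, it remains to show that $\{\lambda_I\}\in p^mK_q(E')$ for all $I$. Suppose instead that $\{\lambda_I\}=p^\nu\gamma$, with $\nu<m$ and $\gamma\notin pK_q(E')$. Then $\omega=\dlog\gamma\neq0$.

Hats will denote lifts from $E'$ to $\cO_\cL^*$. Since $w(p)\to\infty$, the valuation hypotheses of Lemma \ref{lem:rules} hold for almost all $N$ on any given elements of $\cO_\cL^*$. The presentation in \S\ref{sec:AS} therefore gives a homomorphism
\[
\Psi:H_p^i(E')\longrightarrow{\prod}^*K_i(\cL_N)/p,\qquad h\dlog b\longmapsto[\hat h]\{\hat b\}.
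\]
For each Laurent monomial $f$ in $\lambda$, there is also a homomorphism
\[
K_q(E')\longrightarrow{\prod}^*K_i(\cL_N)/p^m,\qquad\{b\}\longmapsto\{a_f,\hat b\}.
\]
It is independent of the lifts by \eqref{eq:norm}. It respects the Steinberg relation because $1-\hat b_j$ lifts $1-b_j$. It kills $\{\lambda_I\}$ because $\cL_N$ splits $S_N$, and so it kills $p^{m-1}\gamma$. By Theorem \ref{thm:known}(c), the image of $\gamma$ vanishes modulo $p$. In other words,
\[
\Psi(f\omega)=0\qquad\text{for every Laurent monomial $f$ in $\lambda$}.
\]

Now apply Lemma \ref{lem:cartier} with $g=\pi^{-c}$. It gives
\[
\Psi(\pi^{-c}\eta_0+\pi^{-pc}\eta_1)=0\qquad\text{for all integers }c,
\]
where $\eta_1\neq0$ is reduced with respect to $\tau$. Write $\eta_0$ in the basis $\dlog\tau_J$. Lift the finitely many nonzero coefficients of $\eta_0$, and the nonzero $c_{H,J}$ occurring in $\eta_1$, to sequences on which $w$ is bounded above and below. Fix $c$ large compared with these bounds. For almost all $N$, the lifted expression over $\cL_N$ then has order strictly between $-e'$ and $0$. Its initial form comes only from $\pi^{-pc}\eta_1$, so it is reduced and nonzero, and hence not closed. By Theorem \ref{thm:kato}(b), its class in $K_i(\cL_N)/p$ is nonzero for almost all $N$. This is a contradiction.
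\end{proof}

\subsection{A single class of large index}\label{sec:single}
The last argument is a lattice computation. Lattice methods for simultaneous splitting over iterated Laurent series fields with algebraically closed residue field appear in \cite{Lau}.

\begin{proof}[Proof of Proposition \ref{prop:single}]
Let $k$ be the perfect closure of $\mathbb F_p(t)$, and let $\kappa=k((t_1))\cdots((t_n))$. Let $\cK$ be complete with residue field $\kappa$ and contain $\mu_{p^m}$. Let $\lambda$ consist of a uniformizer and lifts of the $t_j$. Each finite extension $\cL$ carries a composite henselian valuation, with value group $\Gamma_\cL\cong\Z^r$ and residue field $k_\cL$ finite over $k$. Consider the map
\[
H^1(k_\cL,\Z/p^m)\otimes{\textstyle\bigwedge^q}\Gamma_\cL\longrightarrow H^i(\cL,\mu_{p^m}^{\otimes q})\cong K_i(\cL)/p^m
\]
that sends the tensor of $\chi$ with the values of $b_1,\dots,b_q$ to $\chi\cup\{b\}$. Since $k_\cL$ is perfect, units are norms from unramified $p$-extensions, so the map is well defined. It is injective by $r$ applications of \cite[Theorem 3]{Kat}, which is the analogue of Theorem \ref{thm:kato}(c) for $p^m$-coefficients over complete fields of either characteristic.

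Choose a continuous surjection from the absolute Galois group of $k$ onto $(\bigwedge^q\Gamma_\cK)/p^m$, and let $\alpha\in K_i(\cK)/p^m$ be the corresponding class. Suppose that $\cL$ splits $\alpha$. Let $p^{\ell_1}\leq\dots\leq p^{\ell_r}$ be the $p$-parts of the elementary divisors of $\Gamma_\cK\subseteq\Gamma_\cL$, and put $\ell_I=\sum_{j\in I}\ell_j$. By injectivity, the order of the image of $(\bigwedge^q\Gamma_\cK)/p^m$ in $(\bigwedge^q\Gamma_\cL)/p^m$ divides $[k_\cL:k]$. So the exponent of $p$ in $[\cL:\cK]$ is at least
\[
\sum_j\ell_j+\sum_{|I|=q}\max(0,m-\ell_I).
\]
The terms $\ell_1,\dots,\ell_q$ and the term for $I=\{1,\dots,q\}$ contribute at least $m$. For each $j>q$, the term $\ell_j$ and the term for $I=\{1,\dots,q-1,j\}$ contribute at least
\[
\ell_j+\max(0,m-q\ell_j)\geq\lceil m/q\rceil.
\]
The total is at least $D(m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp} for $\epsilon=0$]
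In the preceding proof take $m=\sigma+1$, and let $\cL$ be pseudo-perfect of type $\bl$ with respect to $\lambda$. Then $k_\cL=k$, and the image of $(\bigwedge^q\Gamma_\cK)/p^m$ in $(\bigwedge^q\Gamma_\cL)/p^m$ is nonzero. Hence $\alpha_\cL\neq0$ in $K_i(\cL)/p^{\sigma+1}$.
\end{proof}

\end{document}
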